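# Kinks after infinitely many deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter, we determine what becomes of a kink of a real scalar field in (1+1) dimensions when it is deformed infinitely many times. Gani and Moradi Marjaneh conjectured that their tower of kinks with super-exponential, super-super-exponential, etc. tails ends in a compact kink. We prove that it does not. In fact, no nontrivial deformation function, iterated on any kink, gives a compact limit under any translations and dilations. For functions of the type they consider we find the true limit. It does not depend on the initial model, and its tail decays faster than any finite tower of exponentials. The deformed $\varphi^4$ kink splits into two such half-kinks, and we obtain the leading asymptotics of its mass and of each vibrational frequency. Compact kinks do arise if the deformation changes from step to step, and we give the exact criterion for an explicit family.

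## Introduction

Kinks are the simplest topological solitons [1], and much of their physics is decided by the way they approach the vacuum. Besides exponential tails, the known types include power-law [2], super-exponential [3], super-super-exponential [4], power-tower [5] and logarithmic ones [6,7]. There are also compact kinks, which reach the vacuum at a finite distance. They appear, for instance, as limits in a parameter of the potential [8,9].

The deformation procedure [10] relates such models to one another. In ref. [11], repeated deformations were used to build multikinks. In ref. [12], it was found how deformations act within the exponential and power-law classes. Gani and Moradi Marjaneh [6] passed between the classes by means of the function

$$f(\varphi)=\tanh\frac{\varphi}{1-\varphi^2}.\tag{1}$$

They worked out two steps in each direction from the $\varphi^4$ model, and conjectured that infinitely many accelerating steps produce a compact kink. They also proposed studying functions that behave as $1-C\exp[-\varepsilon/(1-\varphi)^m]$ near the vacuum. We know of no subsequent solution of the limit problem. The iterated kinks of ref. [13] come from a different construction, based on impurities.

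In this letter, we solve the limit problem for the function (1) and for the proposed generalizations. Our tools are borrowed from other fields, and we include the short proofs that we need. They are Khinchin's convergence-of-types argument [14], Szekeres' construction of a flow from an interval map [15], and the asymptotics of iterated elementary functions [16]. Functional equations of the same kind were used to obtain mechanical potentials in ref. [17].

The sections "Kink solutions" and "Deformations" fix the notation. The section "Limit of the asymptotic behavior" contains the general results, which are applied to the function (1) in "Example of the $\varphi^4$ model". In "Compact kinks" we show how a compact limit can be reached after all. The vibrational frequencies are found in "Spectrum of the stability potential", and a summary is given in "Conclusion".

## Kink solutions

We use the Lagrangian

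$$\mathcal L=\tfrac12\varphi_t^2-\tfrac12\varphi_x^2-V(\varphi),$$

where $V(\pm1)=0$ and $V>0$ on $(-1,1)$. With $W=\sqrt{2V}$, the static kink $K(x)$ and its mass are given by

$$K'=W(K),\qquad M=\int K'^2\,dx=\int_{-1}^1W\,d\varphi .$$

A limit of kinks need not be smooth. We therefore call any continuous non-decreasing function with $K(\pm\infty)=\pm1$ a *profile*. Its *core* is the interval $J=\{x:|K(x)|<1\}$. The profile is *compact* if $J$ is bounded.

## Deformations

Deformation by a function $h$ replaces $V$ with $V(h)/h'^2$ and $K$ with $h^{-1}(K)$ [10]. Let $f$ be an increasing homeomorphism of $[-1,1]$, put $h=f^{-1}$, and denote the iterates by $f^n$ and $h^n$. After $n$ steps an initial kink $K_0$ becomes

$$K_n=f^n(K_0),\qquad W_n(\varphi)=\frac{W_0(h^n\varphi)}{(h^n)'(\varphi)},\tag{2}$$

where the second formula requires differentiability. In the notation of ref. [6], $K_n=\varphi_{\rm K}^{(-n)}$.

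The kinks $K_n$ may shrink or drift as $n$ grows. To give the conjecture its widest meaning, we allow all limits of $K_n(a_nx+b_n)$ with $a_n>0$ and $b_n\in\mathbb R$.

## Limit of the asymptotic behavior

The first result needs no smoothness.

**Result 1.** *Let $f$ be any increasing homeomorphism of $[-1,1]$ other than the identity, and let $K_0$ be any profile. If $F_n(x)=K_n(a_nx+b_n)$ converges pointwise to a profile $K$, then $K$ is not compact.*

To prove this, put $T_nx=(a_nx+b_n-b_{n+1})/a_{n+1}$, so that $F_{n+1}(T_nx)=f(F_n(x))$. Monotone functions that converge to a profile do so uniformly. Hence $K(T_nx)\to f(K(x))$ for every $x$.

Choose $x_1<x_2$ in the core of $K$ with $K(x_1)<K(x_2)$. The values $f(K(x_i))$ are distinct and lie in $(-1,1)$. Thus the points $T_nx_1$ and $T_nx_2$ stay bounded and stay apart. A subsequence of $T_n$ then converges to an increasing affine map $T$, and

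$$f\circ K=K\circ T .$$

Since $f$ preserves $(-1,1)$, the map $T$ preserves the core. If the core is bounded, $T$ fixes both of its ends and is the identity. Then $f$ is the identity too, a contradiction. ∎

One end can become compact, so the result is sharp. In the variable $p=(1+\varphi)/2$, take the map $p\mapsto p^2$ and a kink with $1-p\sim1/x$. Then $p(2^nx)^{2^n}$ tends to $e^{-1/x}$ for $x>0$ and to zero for $x\le0$.

We now identify the limit for functions with the following properties:

(i) $f$ is $C^2$ with $f'>0$ on $(-1,1)$, $f(0)=0$, and $f(\varphi)>\varphi$ on $(0,1)$;

(ii) $-\ln[1-f(\varphi)]\sim\varepsilon(1-\varphi)^{-m}$ as $\varphi\to1$, for some real $\varepsilon,m>0$.

Let $W_0$ be continuous and positive on $(-1,1)$. Fix $\varphi_*\in(0,1)$ and put

$$\lambda=f'(0)\ge1,\qquad b_n=K_n^{-1}(\varphi_*),\qquad a_n=1/W_n(\varphi_*).$$

We write $\log^*t$ for the number of logarithms needed to bring $t$ down to a value $\le1$.

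**Result 2.** *Assume* (i).

(a) *Uniformly on compact subsets of $(0,1)$,*

$$a_nW_n(\varphi)\to w(\varphi)=\prod_{j=0}^\infty\frac{h'(h^j\varphi_*)}{h'(h^j\varphi)}>0 .\tag{3}$$

*The function $w$ does not depend on the initial model.*

(b) *Let $\beta=\int_{\varphi_*}^{f(\varphi_*)}d\varphi/w$ and $s_0=-\beta/(\lambda-1)$, with $s_0=-\infty$ if $\lambda=1$. For $s>s_0$ we have $K_n(b_n+a_ns)\to\Phi(s)$. Here $\Phi$ maps $(s_0,\infty)$ onto $(0,1)$ and*

$$\Phi'=w(\Phi),\qquad f(\Phi(s))=\Phi(\lambda s+\beta).\tag{4}$$

(c) *Suppose that some subsequence of $K_n$, with any translations and dilations, converges to a profile $K$. Then $K$ coincides with a translated and dilated $\Phi$ wherever $K>0$, so it never reaches the vacuum $1$. For $\lambda=1$ no such subsequence exists.*

(d) *If* (ii) *also holds, then as $s\to+\infty$*

$$\log^*\frac1{1-\Phi(s)}=\begin{cases}s/\beta+O(1),&\lambda=1,\\ \log_\lambda s+O(1),&\lambda>1.\end{cases}\tag{5}$$

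For (a), eq. (2) shows that $a_nW_n$ is the $n$th partial product in (3) multiplied by $W_0(h^n\varphi)/W_0(h^n\varphi_*)$. This factor tends to 1 because $h^n\varphi\to0$. For $\varphi\in[h^k\varphi_*,f^k\varphi_*]$, telescoping gives

$$\sum_{j\ge0}|h^j\varphi-h^j\varphi_*|\le\sum_{j\ge0}\left(h^{j-k}\varphi_*-h^{j+k}\varphi_*\right)\le2k .$$

Since $\ln h'$ is Lipschitz on $[0,f^k\varphi_*]$, the product converges uniformly to a positive limit.

For (b), note that $W_{n+1}(f\varphi)=f'(\varphi)W_n(\varphi)$ and $a_n/a_{n+1}\to\lambda$. Hence $\lambda w(f\varphi)=f'(\varphi)w(\varphi)$. The function $S(\varphi)=\int_{\varphi_*}^\varphi d\varphi'/w$ therefore satisfies $S(f\varphi)=\lambda S(\varphi)+\beta$. Iterating this relation, we get

$$S(f^k\varphi_*)=\beta(1+\dots+\lambda^{k-1})\to\infty,\qquad S(h^k\varphi_*)\to s_0 .\tag{6}$$

By (a), $S_n=(K_n^{-1}-b_n)/a_n$ converges to $S$ locally uniformly. Inversion gives (b) with $\Phi=S^{-1}$.

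For (c), write the subsequence as $K_n(b_n+a_nT_nx)$ with increasing affine $T_n$. Choose two points with $0<K(x_1)<K(x_2)<1$. Then $T_nx_i\to S(K(x_i))$, so $T_n$ converges to an increasing affine map $T$. Thus $K=\Phi\circ T$ where $Tx>s_0$, and $K\le0$ elsewhere by monotonicity. For $\lambda=1$ this gives $K>0$ everywhere, which is impossible for a profile.

For (d), put $v_k=-\ln(1-f^k\varphi_*)$. By (ii), $v_{k+1}\sim\varepsilon e^{mv_k}$, so for large $k$

$$2mv_{k+1}\le e^{2mv_k},\qquad \tfrac m2v_{k+1}\ge e^{mv_k/2}.$$

Hence $\log^*v_k=k+O(1)$. Together with (6) and the monotonicity of $\Phi$, this proves (5). ∎

By eq. (5), the limiting tail is a tower of exponentials whose height grows with the distance. It decays faster than any tower of fixed height, yet it never vanishes. The form of this law is the same for all $m$ and $\varepsilon$. It should not be confused with the power-tower tails of ref. [5], which are close to power laws.

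## Example of the $\varphi^4$ model

Take $K_0=\tanh x$ and the function (1), for which $\lambda=1$. In the variable

$$y=\ln\frac{1+\varphi}{1-\varphi},\qquad \varphi=\tanh\frac y2,$$

we have $\varphi/(1-\varphi^2)=\frac12\sinh y$, so $f$ acts as $y\mapsto\sinh y$. Denote iteration by $\circ j$ and put $y_j=\operatorname{arsinh}^{\circ j}y$. The whole tower is then explicit:

$$K_n(x)=\tanh\left[\tfrac12\sinh^{\circ n}(2x)\right],\qquad W_n=(1-\varphi^2)D_n(y),\tag{7}$$

$$D_n(y)=\prod_{j=0}^{n-1}\sqrt{1+y_j^2}=\left(\frac{dy_n}{dy}\right)^{-1}.$$

The cases $n=1,2$ are those of ref. [6]. We choose $\varphi_*=\tanh\frac12$, which corresponds to $y=1$, and set

$$L_n=\frac{\sqrt3}{2}n^{-1/2},\qquad\delta_n=\frac{\sqrt3}{4}n^{-3/2},\qquad\Psi(s)=\Phi(\beta s),\qquad\hat w=\beta w .$$

**Result 3.** *As $n\to\infty$, the kink $K_n$ splits into two half-kinks of width $\delta_n$, located at $\pm b_n$ with $b_n\sim L_n$:*

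$$K_n\big(\pm(b_n+\delta_ns)\big)\to\pm\Psi(s),\qquad\Psi(s+1)=f(\Psi(s)).\tag{8}$$

*The half-kink $\Psi$ joins $0$ to $1$ in the potential $\frac12\hat w^2=\lim\delta_n^2V_n$. This potential has a new vacuum at $\varphi=0$, near which it behaves as $\frac29\varphi^6$. The tails are*

$$\Psi(s)\sim\sqrt{\frac3{4|s|}}\quad(s\to-\infty),\qquad\log^*\frac1{1-\Psi(s)}=s+O(1)\quad(s\to+\infty).$$

*Between the half-kinks, uniformly for $|\xi|\le r<1$,*

$$K_n'(L_n\xi)\to\psi_\infty(\xi)=(1-\xi^2)^{-3/2}.\tag{9}$$

*The mass is*

$$M_n\sim\frac8{\sqrt3}\,\mathcal M\,n^{3/2},\qquad\mathcal M=\int_0^1\hat w\,d\varphi\in(0,\infty).\tag{10}$$

We need the elementary relations

$$\frac1{\sinh^2t}\ge\frac1{t^2}-\frac13,\qquad\frac1{\sinh^2t}=\frac1{t^2}-\frac13+O(t^2).\tag{11}$$

The inequality is trivial for $t^2\ge3$. For $t^2<3$ it follows by comparing the Taylor coefficients of $\sinh^2t$ and $t^2/(1-t^2/3)$.

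For fixed $y>0$ the sequence $y_j$ decreases to zero, and (11) gives $y_{j+1}^{-2}-y_j^{-2}\to1/3$. Hence $y_n\sim\sqrt{3/n}$ and $b_n\sim L_n$. Moreover,

$$b_{n-1}-b_n=\tfrac12\sinh(2b_n)-b_n\sim\delta_n,\qquad\frac{b_{n-1}-b_n}{a_n}=S_n(f\varphi_*)\to\beta .$$

So $\beta a_n\sim\delta_n$. Result 2 now gives (8), the limiting potential and the right tail. It also gives $D_n(1)\sim{\rm const}\cdot n^{3/2}$. The left tail follows from $\Psi(-k)=\tanh b_k$ and monotonicity.

The Lipschitz estimate used for (3) shows that $\ln\hat w$ varies by $O(\varphi)$ on $[h\varphi,\varphi]$. The integral of $1/\hat w$ over this interval is 1. Therefore $\hat w\sim\varphi-h(\varphi)\sim\frac23\varphi^3$ as $\varphi\to+0$.

To obtain (9), put $t_j=\sinh^{\circ j}(2L_n\xi)$ for $j\le n$. The inequality in (11) gives $3/t_j^2\ge n/\xi^2-j$, so $t_j^2=O(\xi^2/n)$. The expansion in (11) then yields

$$t_j^2=\frac{3\xi^2}{n-j\xi^2}+O(n^{-2}).$$

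Since $K_n'=(1-K_n^2)\prod_{j<n}\cosh t_j$, we find

$$\ln K_n'=\frac32\int_0^1\frac{\xi^2\,d\tau}{1-\tau\xi^2}+O(1/n)=-\frac32\ln(1-\xi^2)+O(1/n).$$

For the mass we need bounds uniform in $n$. Every factor of $D_n$ increases with $y\ge0$. Keeping track of the first factor, we have

$$D_n(y)\ge\frac y{\sqrt2}D_n(1)\qquad(y\ge1,\ n\ge1).\tag{12}$$

Consequently, for $y\ge1$,

$$\frac{d\ln D_n}{dy}=\sum_{j<n}\frac{y_j}{1+y_j^2}\,\frac1{D_j(y)}\le\frac\kappa y,\qquad\kappa=1+\frac1{\sqrt2}\sum_{j\ge1}\frac1{D_j(1)}<\infty .\tag{13}$$

Thus $\delta_nW_n\le C(1-\varphi^2)\max(1,y)^\kappa$ on $(0,1)$, and dominated convergence proves (10). ∎

Without rescaling, $K_n$ collapses to $\operatorname{sgn}x$ and its mass diverges. On the scale $L_n$ it tends to a double step with the values $-1,0,1$. The energy is concentrated at the two steps.

## Compact kinks

The obstruction in Result 1 comes from using the same function at every step. Consider instead the family

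$$f_m(\varphi)=\tanh\left[\frac1{2m}\sinh\left(m\ln\frac{1+\varphi}{1-\varphi}\right)\right],\qquad m>0 .$$

Each member satisfies (i), and satisfies (ii) with exponent $m$. The function (1) is $f_1$. Applying $f_{m_1},f_{m_2},\dots$ in turn to the $\varphi^4$ kink gives

$$\tilde K_k=\tanh\frac{Y_k}2,\qquad Y_0=2x,\qquad Y_k=\frac{\sinh(m_kY_{k-1})}{m_k}.$$

No rescaling is made in this section. Put $\sigma_k^2=\sum_{j>k}m_j^2$.

**Result 4.** *If $\sum m_k^2=\infty$, then $\tilde K_k\to\operatorname{sgn}x$. If $\sum m_k^2<\infty$, then $\tilde K_k$ converges uniformly to a finite-mass $C^2$ kink of a model with $V\in C^1[-1,1]$. The core of this kink is $(-X,X)$, where*

$$X=\sup_kY_k^{-1}(1/\sigma_k)\in(0,\infty].\tag{14}$$

*In particular, for sequences with $\inf_k m_{k+1}/m_k>0$, the limit is a compact kink if and only if $\sum m_k^2<\infty$.*

By oddness we may take $x>0$. The sequence $Y_k(x)$ increases to some $Y(x)\le\infty$. Since $Y_k-Y_{k-1}\ge m_k^2(2x)^3/6$, the first assertion follows.

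Now let $\sigma_0<\infty$. By (11),

$$Y_j^{-2}\ge Y_k^{-2}-\sigma_k^2/3\qquad(j\ge k).$$

So $Y(x)$ is finite if $\sigma_kY_k(x)<1$ for some $k$. The converse holds because $\sigma_k\to0$. Thus $Y(x)$ is finite exactly for $x<X$.

The $Y_k$ have non-negative Taylor coefficients, so they are locally bounded in the complex disc $|x|<X$. By Vitali's theorem they converge there with all derivatives, and $Y'\ge2$ on $(-X,X)$. Also $Y(x)\to\infty$ as $x\to X$. For $X=\infty$ this follows from $Y\ge2x$. For $X<\infty$ it follows from $Y\ge Y_k$ and $Y_k(X)\to\infty$. Hence $\tilde K=\tanh(Y/2)$ is a profile, and the convergence is uniform.

To control the ends we use Lazarević's inequality $\cosh t\le(\sinh t/t)^3$ [18]. It holds because

$$\left(\sinh t\,\cosh^{-1/3}t\right)'=\tfrac23\cosh^{2/3}t+\tfrac13\cosh^{-4/3}t\ge1 .$$

It gives $Y_k'/Y_{k-1}'\le(Y_k/Y_{k-1})^3$, and therefore $Y'\le2(Y/2x)^3$. In addition,

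$$\frac{Y''}{Y'}=\sum_km_k\tanh(m_kY_{k-1})\,Y_{k-1}'\le\sigma_0^2\,YY' .$$

So $\tilde K'$ and $\tilde K''$ are $O(Y^7e^{-Y})$ as $x\to X$, and $\tilde K\in C^2(\mathbb R)$. The potential defined by $V(\tilde K)=\frac12\tilde K'^2$ obeys $V'(\tilde K)=\tilde K''$. It is $C^1$ up to the vacua, where $V=V'=0$. Since $V$ is bounded, the mass is finite.

Finally, suppose that $m_{k+1}\ge c\,m_k$ with $c>0$. Then $\theta_k=m_{k+1}Y_k$ satisfies $\theta_k\ge c\sinh\theta_{k-1}$. Choose $\theta_*>0$ with $c\sinh\theta_*\ge\theta_*$. If $2m_1x\ge\theta_*$, then $\theta_k\ge\theta_*$ for all $k$, and $Y_k\ge\theta_*/m_{k+1}\to\infty$. Thus $X\le\theta_*/(2m_1)$. ∎

For example, $m_k=k^{-\nu}$ gives a compact kink exactly when $\nu>1/2$. The tower of ref. [6] is the case $\nu=0$.

## Spectrum of the stability potential

We return to the tower (7). Small oscillations $\eta(x)\cos\omega t$ about $K_n$ satisfy

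$$-\eta''+U_n\eta=\omega^2\eta,\qquad U_n=\psi_n''/\psi_n,\qquad\psi_n=K_n' .$$

With $\eta=\psi_nu$, the eigenvalues are the min-max values of

$$R_n[u]=\frac{\int\psi_n^2u'^2\,dx}{\int\psi_n^2u^2\,dx}.$$

Let $\mu_1<\mu_2<\dots$ be the Dirichlet eigenvalues of

$$-\chi''+\frac{3(1+4\xi^2)}{(1-\xi^2)^2}\,\chi=\mu\chi,\qquad-1<\xi<1 .\tag{15}$$

The potential here is $\psi_\infty''/\psi_\infty$. For $\chi/\sqrt{1-\xi^2}$, eq. (15) is the prolate spheroidal equation of order 4, with squared parameter $\mu$ and separation constant $\mu+12$.

**Result 5.** *For $n\ge1$ the spectrum is discrete, $0=\omega_0<\omega_1<\dots$. As $n\to\infty$,*

$$\omega_1^2\sim\frac{35}{32\,\mathcal M\,n},\qquad\omega_{k+1}^2\sim\frac43\,\mu_k\,n\quad\text{for each fixed }k\ge1 .\tag{16}$$

*Tails.* If $u(b_n)=0$, the Cauchy–Schwarz inequality gives

$$\int_{b_n}^\infty\psi_n^2u^2\le\gamma_n\int_{b_n}^\infty\psi_n^2u'^2,\qquad\gamma_n=\int_{b_n}^\infty\frac{dx}{\psi_n^2(x)}\int_x^\infty\psi_n^2 .\tag{17}$$

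By (13), $D_n(y')\le(1+y'-y)^\kappa D_n(y)$ for $y'\ge y\ge1$. Hence

$$\int_x^\infty\psi_n^2=\frac12\int_y^\infty\frac{D_n(y')\,dy'}{\cosh^4(y'/2)}\le\frac{C\,D_n(y)}{\cosh^4(y/2)},$$

with $C$ independent of $n$. We have $\psi_n=D_n/\cosh^2(y/2)$ and $dx=dy/(2D_n)$, so (12) gives

$$\gamma_n\le C\int_1^\infty\frac{dy}{D_n(y)^2}=O(n^{-3}).$$

For fixed $n$, the constant in (17) tends to zero when the lower limit of integration is sent to infinity. This proves discreteness.

*The first mode.* Since $D_n$ increases with $y\ge0$,

$$\psi_n(x)\le c_0\psi_n(x')\quad\text{for }0\le x\le x'\le b_n,\qquad c_0=\cosh^2\tfrac12 .\tag{18}$$

In particular, $\psi_n\ge1/c_0$ on this interval. By (9) and bounded convergence,

$$Q_n=\int_0^{b_n}\frac{dx}{\psi_n^2}\sim L_n\int_0^1(1-\xi^2)^3\,d\xi=\frac{16}{35}L_n .$$

The first excited state is odd, so $u(0)=0$. The Cauchy–Schwarz inequality then gives

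$$\omega_1^{-2}\le\int_0^\infty dx\,\psi_n^2(x)\int_0^x\psi_n^{-2}\le\tfrac12M_nQ_n+\gamma_n .$$

Conversely, fix $r<1$ and take the odd trial function equal to $\int_0^{\min(x,rL_n)}\psi_n^{-2}$ for $x\ge0$. It gives

$$\omega_1^{-2}\ge\left[\tfrac12M_n-O(L_n)\right]\int_0^{rL_n}\psi_n^{-2}.$$

Letting $n\to\infty$ and then $r\to1$, we obtain $\omega_1^{-2}\sim\frac8{35}M_nL_n$. By (10), this is the first formula in (16).

*Higher modes, upper bound.* The $\mu_k$ are the min-max values of the quotient $R_\infty$ with weight $\psi_\infty^2$ on $(-1,1)$. If both integrals in $R_\infty$ are finite, then $u(\pm1)=0$, and the Cauchy–Schwarz inequality gives $u^2=o((1-|\xi|)^4)$. Cutting $u$ off near the ends shows that compactly supported functions are dense in this class.

We can therefore choose a $k$-dimensional space of functions of $\xi=x/L_n$, supported in some interval $|\xi|\le r<1$, on which $R_\infty\le\mu_k+\epsilon$. Add the two functions $u_+(\pm\xi)$, where $u_+$ is smooth, vanishes for $\xi\le r$ and equals 1 for $\xi\ge(1+r)/2$. By (9) and (10), their quotients $R_n$ are $O(1/n)$.

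The three supports do not overlap, and the total dimension is $k+2$. Using (9) again, we get $\limsup L_n^2\omega_{k+1}^2\le\mu_k+\epsilon$.

*Higher modes, lower bound.* Impose the two conditions $u(\pm b_n)=0$, and let $\Lambda_k$ be the $k$th eigenvalue of the constrained problem. By the min-max principle, $\Lambda_k\le\omega_{k+1}^2=O(n)$. The outer intervals have no eigenvalues below $1/\gamma_n\gg n$. So for large $n$ the first $k$ constrained eigenfunctions live on $|\xi|\le\rho_n=b_n/L_n$, where $\rho_n\to1$.

Make them orthonormal with the weight $\psi_n^2\,d\xi$, and pass to a subsequence realizing $\liminf L_n^2\Lambda_k$. By (9), a further subsequence converges locally uniformly and weakly in $H^1_{\rm loc}(-1,1)$. By (18),

$$\psi_n^2u^2\le c_0^2\,(\rho_n-|\xi|)\int\psi_n^2u_\xi^2\,d\xi ,$$

so no norm escapes to the ends. The limits are thus orthonormal with the weight $\psi_\infty^2$. By lower semicontinuity, $R_\infty\le\liminf L_n^2\Lambda_k$ on their span. Hence $\mu_k\le\liminf L_n^2\omega_{k+1}^2$. Since $L_n^{-2}=4n/3$, the proof is complete. ∎

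The kink becomes narrower and heavier along the tower, yet its first vibrational frequency tends to zero. This soft mode is the relative displacement of the two half-kinks. The higher modes are standing waves trapped between them.

## Conclusion

In this letter, we have settled the compact-limit conjecture of ref. [6] in the negative, for every nontrivial deformation function and every initial kink. For the singular functions considered there, the limit is a universal solution whose tail is a tower of exponentials of growing height. The $\varphi^4$ tower develops a third vacuum and splits into two half-kinks, with the mass (10) and the frequencies (16). Compact kinks are obtained when the exponents of successive deformations are square summable and do not decrease too quickly.

Two questions remain open.

- The nonlinear dynamics of the two half-kinks has not been studied here. It would be interesting to see whether the soft mode produces resonances in collisions at large $n$.
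- The edge behavior and the vibrational spectrum of the compact kinks of Result 4 depend on the sequence $m_k$. We have not determined this dependence.
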